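\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\title{Morita equivalence of noncommutative tori from Schur's lemma.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Rieffel and Schwarz proved that, generically, antisymmetric matrices $\theta$
and $g\theta$ with $g\in SO(n,n|\Z)$ define Morita equivalent noncommutative
tori. We give a short proof that treats the $C^*$-algebras and the smooth
algebras together and works whenever $g\theta$ is defined. The bimodule comes
from any irreducible projective representation of $\Z^n\times\R^n$ with a
cocycle read off from $g$ and $\theta$. Generators of the group, normal forms
of matrices and the theory of Heisenberg modules are not needed.
\end{abstract}

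Let $\theta$ be a real antisymmetric $n\times n$ matrix, and put
$e(a)=e^{2\pi ia}$. The noncommutative torus $A_\theta$ is the universal
$C^*$-algebra on unitaries $u_1,\dots,u_n$ subject to
\begin{equation}\label{torus}
u_ju_k=e(\theta_{jk})u_ku_j .
\end{equation}
Morita equivalences among these algebras underlie a duality between toroidal
compactifications of M(atrix) theory \cite{CDS,S}.

The group $\R^n/\Z^n$ acts on $A_\theta$ by $\gamma_s(u_j)=e(s_j)u_j$. The
average $\int\gamma_s(a)\,ds$ of any element $a$ is a scalar, as one checks on
monomials. If $a\ge0$ and $a\neq0$, this scalar is strictly positive, because
the integrand is continuous, positive and nonzero. The smooth torus
$A_\theta^\infty$ consists of those $a$ for which $s\mapsto\gamma_s(a)$ is
$C^\infty$ in norm. These are the series
$\sum c_ku_1^{k_1}\cdots u_n^{k_n}$ with rapidly decreasing coefficients.

Two unital algebras $\mathcal A$ and $\mathcal B$ are Morita equivalent if
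$\mathcal B\cong\mathrm{End}_{\mathcal A}\cE$ for a finitely generated
projective right $\mathcal A$-module $\cE$ which is full, in the sense that
the values of the module maps $\cE\to\mathcal A$ span $\mathcal A$. For strong
Morita equivalence one also asks for compatible positive inner products on
$\cE$ with values in $\mathcal A$ and in $\mathcal B$. Our modules will come
with such inner products.

The group $SO(n,n|\Z)$ consists of the integer matrices of determinant $1$
whose $n\times n$ blocks satisfy
\begin{equation}\label{group}
g=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad
g^{-1}=\begin{pmatrix}D^t&B^t\\C^t&A^t\end{pmatrix}.
\end{equation}
When $C\theta+D$ is invertible one defines
$$
g\theta=(A\theta+B)(C\theta+D)^{-1},
$$
which is again antisymmetric.
\medskip

{\bf Theorem.} Let $g\in SO(n,n|\Z)$, and suppose that $g\theta$ is defined.
Then $A_{g\theta}$ is strongly Morita equivalent to $A_\theta$, and
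$A_{g\theta}^\infty$ is strongly Morita equivalent to $A_\theta^\infty$.
\medskip

The case $n=2$ goes back to Rieffel \cite{R1}. Rieffel and Schwarz \cite{RS}
proved the theorem for those $\theta$ at which every element of $SO(n,n|\Z)$
is defined. They obtain generators of the group from the structure theory in
\cite{HO}, and handle the one difficult generator by computing a dual lattice
and applying Rieffel's theorem on Heisenberg modules \cite{R2}. Li \cite{L}
removed the restriction on $\theta$. He brings $g$ to a normal form,
constructs dual lattices in a group with torsion, and again applies \cite{R2}.
Tang and Weinstein \cite{TW} gave another proof by quantizing Dirac
structures. It uses the generators of \cite{RS} and an analytic theorem on
change of transversal whose details are left to a separate paper. They also
asked for a uniform construction of a bimodule from $g$.

The construction below is uniform, and it uses no result of these papers.
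Apart from elementary facts about $C^*$-algebras, it needs Schur's lemma,
Fej\'er's theorem, and the Gelfand--Raikov theorem in the following form
\cite[\S\S2.7, 13.9]{D}: if $G$ is a locally compact group and
$0\ne h\in L^1(G)$, then $\pi(h)\neq0$ for some irreducible strongly
continuous unitary representation $\pi$ of $G$.

Fix $\theta$, and let $F$ be another real antisymmetric $n\times n$ matrix. By
a {\it pair of curvature} $F$ we mean two families of unitaries $U_x$
($x\in\Z^n$) and $W_s$ ($s\in\R^n$) on a Hilbert space $H\neq0$, with $W$
strongly continuous, such that
\begin{equation}\label{pair}
\begin{gathered}
U_xU_y=e(-x\cdot\theta y/2)\,U_{x+y},\qquad
W_sW_r=e(s\cdot Fr/2)\,W_{s+r},\\
W_sU_x=e(s\cdot x)\,U_xW_s .
\end{gathered}
\end{equation}
One may think of $U$ as a right action of $A_\theta$, and of $W$ as parallel
transport for a connection of constant curvature. We refer to a pair by its
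space $H$, and use the letters $U,W$ for all pairs. By Schur's lemma, a pair
is irreducible exactly when the only bounded operators commuting with all
$U_x$ and all $W_s$ are the scalars.

The basic example is $H_0=\ell^2(\Z^n)$, with
$$
U_x\delta_y=e(-x\cdot\theta y/2)\,\delta_{x+y},\qquad
W_s\delta_y=e(s\cdot y)\,\delta_y .
$$
It has curvature $0$. It is irreducible, since an operator commuting with $W$
is diagonal, and a diagonal operator commuting with $U$ is scalar.

Let $K$ and $H$ be pairs, of curvatures $F_K$ and $F_H$. For a bounded
operator $T:K\to H$ put $\alpha_s(T)=W_sTW_s^*$. The maps $\alpha_s$ are
isometric, respect products and adjoints, and satisfy
\begin{equation}\label{alpha}
\alpha_s\alpha_r=e\bigl(s\cdot(F_H-F_K)r/2\bigr)\,\alpha_{s+r}.
\end{equation}
Call $T$ an {\it intertwiner} if $TU_x=U_xT$ for all $x$. By (\ref{pair}),
$\alpha_s(T)$ is then an intertwiner too. Let $\cL(K,H)$ be the Banach space
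of intertwiners for which $s\mapsto\alpha_s(T)$ is norm continuous, and let
$\cL^\infty(K,H)$ be the subspace for which it is $C^\infty$ in norm. Both
classes of operators are stable under products, adjoints and the maps
$\alpha_s$. In particular $\cL(H)=\cL(H,H)$ is a unital $C^*$-algebra,
$\alpha$ is a continuous action of $\R^n$ on it, and
$\cL^\infty(H)=\cL^\infty(H,H)$ is its algebra of smooth elements.

Our bimodule will be $\cL(H_0,H)$ for a suitable irreducible $H$. We first
show that irreducible pairs exist and that this space is not zero.
\medskip

{\bf Lemma.} For every real antisymmetric $F$ there is an irreducible pair $H$
of curvature $F$. For any such pair, $\cL^\infty(H_0,H)\ne0$.
\medskip

Proof. The relations (\ref{pair}) say that $(z,x,s)\mapsto zU_xW_s$ is a
representation of the group $G=\T\times\Z^n\times\R^n$ with product
$$
(z,x,s)(w,y,r)=
\bigl(zw\,e(-x\cdot\theta y/2+s\cdot y+s\cdot Fr/2),\;x+y,\;s+r\bigr),
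$$
where $\T$ is the unit circle. Take a nonzero $h\in L^1(G)$ of the form
$\bar z\,h_0(x,s)$, and an irreducible $\pi$ with $\pi(h)\ne0$. The central
subgroup $\T$ acts by a character $z\mapsto z^m$, and integration over $z$ in
$\pi(h)$ forces $m=1$. So $U_x=\pi(1,x,0)$ and $W_s=\pi(1,0,s)$ form an
irreducible pair.

For the second assertion, fix a unit vector $\xi\in H$ and let
$Q=(-\frac12,\frac12)^n$. For $f\in L^2(Q)$ set
$$
\xi_f=\int_Q f(r)W_r\xi\,dr,\qquad R_f\delta_x=U_x\xi_f .
$$
If $c=\sum c_x\delta_x$ is a finite sum, then
$$
\|R_fc\|=\Bigl\|\int_Q f(r)\,W_r\sum_x e(-r\cdot x)\,c_xU_x\xi\;dr\Bigr\|
\le\|f\|_2\,\|c\|_2 ,
$$
by the Cauchy--Schwarz inequality and the orthonormality of the exponentials
on $Q$. Thus $R_f$ extends to a bounded operator $H_0\to H$, and the linear
map $f\mapsto R_f$ is bounded. By (\ref{pair}), $R_f$ is an intertwiner. It is
the only one taking $\delta_0$ to $\xi_f$, since $\delta_x=U_x\delta_0$.

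Choose $f\in C_c^\infty(Q)$ nonnegative, of integral $1$, and supported so
close to $0$ that $\xi_f\neq0$. For small $s$ the function
$f_s(r)=e(s\cdot Fr/2)f(r-s)$ is supported in $Q$, and it depends smoothly on
$s$ as an element of $L^2(Q)$. The intertwiner $\alpha_s(R_f)$ takes
$\delta_0$ to $W_s\xi_f=\xi_{f_s}$, so it equals $R_{f_s}$. Hence
$s\mapsto\alpha_s(R_f)$ is smooth near $0$, and by (\ref{alpha}) it is smooth
everywhere. \hfill$\Box$
\medskip

The matrix $g$ enters only in the next statement.
\medskip

{\bf Proposition.} Let $g\in SO(n,n|\Z)$, and suppose that $M=C\theta+D$ is
invertible. Then $F=M^{-1}C$ is antisymmetric. For every irreducible pair $H$
of curvature $F$ there is a $*$-isomorphism
$$
\phi:A_{g\theta}\to\cL(H),\qquad
\phi\circ\gamma_s=\alpha_{M^ts}\circ\phi .
$$
In particular, $\phi$ maps $A_{g\theta}^\infty$ onto $\cL^\infty(H)$.
\medskip

Proof. Put $N=A\theta+B$. Since $\theta$ is antisymmetric,
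\begin{equation}\label{one}
\theta C^t+M^t=D^t,\qquad \theta A^t+N^t=B^t .
\end{equation}
By (\ref{one}) and the bottom row of the equation $gg^{-1}=I$, we have
$$
MC^t+CM^t=DC^t+CD^t=0,\qquad MA^t+CN^t=DA^t+CB^t=I .
$$
The first of these identities says that $M(F^t+F)M^t=0$, so $F$ is
antisymmetric. Multiplying both on the left by $M^{-1}$ gives
\begin{equation}\label{two}
C^t+FM^t=0,\qquad A^t+FN^t=M^{-1}.
\end{equation}

According to (\ref{pair}), an operator of the form $Y=U_yW_r$ satisfies
$$
U_xYU_x^*=e\bigl(-x\cdot(\theta y+r)\bigr)Y,\qquad
W_sYW_s^*=e\bigl(s\cdot(y+Fr)\bigr)Y .
$$
We apply this to two families of unitaries, one for each block row of $g$:
\begin{equation}\label{key}
V_k=U_{A^tk}W_{N^tk},\qquad Z_k=U_{C^tk}W_{M^tk}\qquad(k\in\Z^n).
\end{equation}
By (\ref{one}) and the integrality of $B$ and $D$, both families commute with
every $U_x$. Write $\beta_s=\alpha_{M^ts}$. By (\ref{two}), $Z_k$ commutes
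with every $W_s$, while
\begin{equation}\label{weight}
\alpha_s(V_k)=e(s\cdot M^{-1}k)V_k,\qquad\mbox{that is,}\qquad
\beta_s(V_k)=e(s\cdot k)V_k .
\end{equation}
So $V_k\in\cL(H)$, and for $j,k\in\Z^n$
$$
V_jV_kV_j^*=e(N^tj\cdot M^{-1}k)V_k=e\bigl(j\cdot(g\theta)k\bigr)V_k .
$$
On the standard basis vectors $e_i$ these are the relations (\ref{torus}) for
$g\theta$. Hence $u_i\mapsto V_{e_i}$ defines a unital $*$-homomorphism
$\phi:A_{g\theta}\to\cL(H)$, and $\phi\gamma_s=\beta_s\phi$ by (\ref{weight}).
If $\phi(a)=0$, then $\phi$ annihilates the average of $a^*a$. That average is
a scalar, so it is zero, and $a=0$. Thus $\phi$ is injective.

To see that $\phi$ is onto we use irreducibility twice. First, $Z_k$ is a
scalar. So $W_{M^tk}$ is a multiple of $U_{C^tk}^*$, and $\beta_k$ is the
identity on $\cL(H)$ for $k\in\Z^n$. Therefore $\beta$ is a continuous action
of $\R^n/\Z^n$, and each $T\in\cL(H)$ has Fourier components
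$$
T_k=\int_{\R^n/\Z^n}e(-s\cdot k)\,\beta_s(T)\,ds\in\cL(H).
$$
Second, $T_kV_k^*$ commutes with $U$, and by (\ref{weight}) it is fixed by
$\beta$. As $M$ is invertible, it commutes with all of $W$, and so it is a
scalar. By Fej\'er's theorem $T$ is therefore a norm limit of linear
combinations of the $V_k$. Each $V_k$ is a scalar multiple of
$\phi(u_1^{k_1}\cdots u_n^{k_n})$, and the range of $\phi$ is closed. So $T$
lies in this range. \hfill$\Box$
\medskip

We can now prove the theorem. By the Lemma, choose an irreducible pair $H$ of
curvature $(C\theta+D)^{-1}C$. Apply the Proposition to $g$ and $H$, and then
to the identity matrix and $H_0$. This identifies
$$
\cL(H)=A_{g\theta},\qquad \cL(H_0)=A_\theta,
$$
and likewise for the smooth algebras. Composition of operators makes
$\cE=\cL(H_0,H)$ an $A_{g\theta}$-$A_\theta$-bimodule, with inner products
$ST^*\in A_{g\theta}$ and $S^*T\in A_\theta$. Being operator products, these
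are positive and compatible. In the same way $\cE^\infty=\cL^\infty(H_0,H)$ is
a bimodule with inner products over the smooth algebras.

The Lemma provides a nonzero $R\in\cE^\infty$. The average of
$RR^*\in A_{g\theta}$ is a strictly positive scalar, which we make equal to
$1$ by rescaling $R$. Approximating the average by a Riemann sum, we find
$s_1,\dots,s_m\in\R^n$ such that
$$
b=\frac1m\sum_i\alpha_{s_i}(R)\,\alpha_{s_i}(R)^*
\qquad\mbox{satisfies}\qquad\|b-1\|<1 .
$$
The positive element $b$ is smooth. So is $b^{-1/2}$, because the binomial
series makes $a\mapsto a^{-1/2}$ a holomorphic map on the ball $\|a-1\|<1$
which commutes with $\alpha$. The operators $R_i=(mb)^{-1/2}\alpha_{s_i}(R)$
then satisfy the first of the identities
\begin{equation}\label{full}
\sum_iR_iR_i^*=1_H,\qquad \sum_jS_j^*S_j=1_{H_0}
\qquad(R_i,\,S_j\in\cE^\infty).
\end{equation}
The same argument, with $R^*$ in place of $R$ and with $H$ and $H_0$
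interchanged, gives finitely many $S_j$ satisfying the second.

The second identity shows that $\cE$ is full over $A_\theta$. The first gives
$T=\sum R_i(R_i^*T)$ for every $T\in\cE$, so $\cE$ is a direct summand of the
free module $A_\theta^m$. It also shows that any endomorphism $\Phi$ of this
right module is left multiplication by $\sum\Phi(R_i)R_i^*\in A_{g\theta}$.
Finally, an element $a\in A_{g\theta}$ is determined by its action on $\cE$,
since $a=\sum(aR_i)R_i^*$. Hence $\mathrm{End}_{A_\theta}\cE=A_{g\theta}$.
Since the operators in (\ref{full}) are smooth, this paragraph applies without
change to $\cE^\infty$, $A_\theta^\infty$ and $A_{g\theta}^\infty$. The
theorem is proved. \hfill$\Box$
\medskip

Several ingredients of this proof come from earlier work. The matrix
$(C\theta+D)^{-1}C$ occurs as the curvature of the equivalence bimodule in
Schwarz \cite{S} and Li \cite{L}. Connes and Rieffel \cite{CR}, and Konechny
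and Schwarz \cite{KS}, study connections of constant curvature by treating the
connection and the generators of the torus together as a representation.
Astashkevich and Schwarz \cite{AS} start from a prescribed curvature, as we
do, but then build the module explicitly and appeal to \cite{R2}. Recognizing
a noncommutative torus from a torus action whose fixed elements are scalars is
the method of \cite{AH,OPT}. The description of a Hilbert module by
intertwiners from the regular representation is found in \cite{M}; in Gabor
analysis the $R_f$ are called synthesis operators (see \cite{Lu}). Realizing
two algebras and their bimodule as blocks of one algebra of operators is the
linking algebra idea of \cite{BGR}.

What seems to be new is the observation that the representation never has to
be written down. The operators (\ref{key}) and Schur's lemma determine
$\cL(H)$ for every irreducible pair of the right curvature. This is why the
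rank and the elementary divisors of $C$, which shape the explicit modules,
play no part.
\medskip

{\bf Appendix.}

We add two remarks relating our bimodule to the earlier ones. Neither is used
in the proof.

Suppose that $\theta$ is invertible, $A=D=0$ and $B=C=I$. Then
$F=g\theta=\theta^{-1}$, and (\ref{key}) reads $V_k=W_k$ and
$Z_k=U_kW_{-\theta k}$. Since $Z_k$ is a scalar, $U_k$ is a multiple of
$W_{\theta k}$, and so $W$ alone is irreducible. By the Stone--von Neumann
theorem it is the Schr\"odinger representation on $L^2(\R^{n/2})$. The two
tori act through the lattices $\theta\Z^n$ and $\Z^n$, which are dual for the
form $F$. This is the familiar picture of a Heisenberg module.

For general $g$, define $\nabla_XT$, for $X\in\R^n$ and $T\in\cE^\infty$, as
the derivative of $\alpha_{\lambda X}(T)$ at $\lambda=0$. It follows from
(\ref{alpha}) that $\nabla_X$ preserves $\cE^\infty$ and that
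$$
[\nabla_X,\nabla_Y]=2\pi i\;X\cdot(C\theta+D)^{-1}CY .
$$
Because $\alpha$ respects products and adjoints, $\nabla$ is a Hermitian
connection for both module structures. By the Proposition, $\nabla_X$ covers
the derivative of $\gamma$ in the direction $X$ on $A_\theta^\infty$, and in
the direction $(M^t)^{-1}X$ on $A_{g\theta}^\infty$. So $\cE^\infty$ is a
complete Morita equivalence in the sense of Schwarz \cite{S}, and we recover
this part of Li's theorem \cite{L} as well.

\end{document}
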